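\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\val}{val}

\title{At most 42 lines on a $K3$-sextic: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove without a computer that a complex $K3$-sextic with at worst A--D--E
singularities has at most $42$ lines. For sextics on a singular quadric we show,
in addition, that those with more than $36$ lines are smooth and form two
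explicit families. This reproves part of a theorem of Degtyarev and Rams.
Their bound $36$ for sextics on a smooth quadric and their list of
configurations of exactly $36$ lines are not reproved.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex.

\subsection{Motivation}
Lines on smooth $K3$-sextics in $\PP^4$ were counted by Degtyarev~\cite{D}.
Degtyarev and Rams extended the count to sextics with simple singularities.
Their main result \cite[Theorem~1.1]{DR} makes three assertions:
\begin{itemize}
\item[(A)] a $K3$-sextic has at most $42$ lines;
\item[(B)] a $K3$-sextic with a singular point has at most $36$ lines;
\item[(C)] a $K3$-sextic with at least $36$ lines lies in one of the strata of
\cite[Table~1]{DR}, of which only $\Psi_{42}$ and $\Psi_{38}$ have more than
$36$ lines.
\end{itemize}
Both papers rest on a machine enumeration of graphs, each of which is tested
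for an embedding into the $K3$-lattice. Even~(A) is read off from the output.
The later note~\cite{DR2} finds equations for the sextics with $42$ lines, but
it takes the bound and the uniqueness of the family from the same enumeration.
We know of no earlier proof of~(A) by hand, even for smooth sextics.

\subsection{Main results}
Our first result is assertion~(A), with singularities allowed.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
A $K3$-sextic has at most $42$ lines, and this bound is attained.
\end{theorem}

Following~\cite{DR}, we call a $K3$-sextic \emph{special} if the quadric
containing it is singular. The points of a quadric of rank~$4$ can be written
as $(su:sv:tu:tv:w)$. A cubic section is then given by an equation of bidegree
$(3,3)$ in $(s,t)$ and $(u,v)$, where $w$ has bidegree $(1,1)$. Consider the
surfaces
\begin{align}
X_\lambda&:\quad w^3-3\lambda\,stuvw+(s^3+t^3)(u^3+v^3)=0,
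 &&\lambda^3\ne0,4,\label{eq.42}\\
Y_\nu&:\quad ws^2u^2+tv(s^2v^2+t^2u^2)=t^3v^3\varphi\Bigl(\frac{w}{tv}\Bigr),
 &&\nu^2\ne0,\tfrac14,1,4,\label{eq.38}
\end{align}
where the cubic polynomial $\varphi$ is defined by
\begin{equation}\label{eq.rho}
1+w\varphi(w)=\prod_{j=1}^4\Bigl(1+\frac{w}{\rho_j}\Bigr),\qquad
(\rho_j)=\bigl(1,\ \nu^2,\ (\nu+1)^2,\ (\nu-1)^2\bigr).
\end{equation}

\begin{theorem}[see \S\ref{proof.special}]\label{th.special}
The surfaces $X_\lambda$ and $Y_\nu$ are smooth $K3$-sextics with exactly $42$
and $38$ lines, respectively. Every special $K3$-sextic with more than $36$
lines is projectively equivalent to one of them. In particular, a special
$K3$-sextic with a singular point has at most $36$ lines.
\end{theorem}

These two families are the strata $\Psi_{42}$ and $\Psi_{38}$.
Equation~\eqref{eq.42} is due to Degtyarev and Rams~\cite{DR2}, who found it by
a search over finite fields. We have not seen~\eqref{eq.38} in the literature.

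\begin{remark}\label{rem.scope}
The two theorems fall short of the full statement of \cite[Theorem~1.1]{DR}.
For non-special sextics we obtain the bound $42$, whereas the true maximum is
$36$. Hence (B), and the part of~(C) concerning more than $36$ lines, are
proved here for special sextics only. We do not classify the configurations of
exactly $36$ lines, and we do not compute the groups and lattices in
\cite[Table~1]{DR}. For these statements, the only proof known to us is the
computation in~\cite{DR}.
\end{remark}

No result of \cite{D,DR,DR2} is used in the proofs, but several ideas are
borrowed. Counting the lines that meet a split hyperplane section is Segre's
method~\cite{Segre}; see also \cite{RS,V}. The valency bound~$9$, the
completion of a biquadrangle, and the two cubic pencils appear in \cite{D,DR},
as does the bound~$21$ for such a pencil on a smooth sextic. The trace
inequality is Welch's~\cite{Welch}. Its use in the orthogonal complement of the
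polarization is a form of Elkies' bound, see \cite[\S2.3]{DR3}; our addition is
to apply it a second time, in the orthogonal complement of the star of a line.
The ternary codes are modelled on Barth~\cite{Barth}, and the use of
$3$-torsion to obtain an equation has a precedent in the study of lines of the
second kind on quartics, cf.~\cite{RS}.

\subsection{Contents of the paper}
Standard facts are recalled in \S\ref{S.prelim}. Non-special sextics are
treated in \S\ref{S.bounds} if their lines contain a biquadrangle, and in
\S\ref{S.free} otherwise. In \S\ref{S.special} we bound the number of lines on
a special sextic and prove Theorem~\ref{th.main}. Theorem~\ref{th.special} is
proved in \S\ref{S.large}.

\section{Preliminaries}\label{S.prelim}

\subsection{Projective models}\label{s.models}
A \emph{$K3$-sextic} is a smooth $K3$-surface $X$ with a base point free
class~$h$, $h^2=6$, such that $|h|$ maps $X$ birationally onto a surface
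$X_6\subset\PP^4$. By Saint-Donat~\cite{SD}, $X_6=V_2\cap V_3$ is the complete
intersection of a unique quadric $V_2$, of rank at least~$3$, and a cubic
$V_3=\{F=0\}$. Its singularities are simple, and $X\to X_6$ is the minimal
resolution.

The \emph{degree} of a class is its product with~$h$, and a \emph{root} is a
class of square~$-2$. Irreducible curves of degree $0$ and $1$ are called
\emph{exceptional curves} and \emph{lines}; they are roots. We identify a line
with its image in $\PP^4$. Distinct lines $x,y$ have $x\cdot y=1$ if they meet
at a smooth point of~$X_6$. Otherwise $x\cdot y=0$, since lines through a
singular point are separated by blowing it up.

The \emph{Fano graph} $\Fn X$ has the lines as vertices and the pairs with
$x\cdot y=1$ as edges. We write $|\Fn X|$ for the number of lines and $\val l$
for the valency of a line~$l$. A \emph{biquadrangle} is a subgraph $K_{2,3}$.

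We use the following facts, see~\cite{H}. The lattice $\bL:=H_2(X;\Z)$ is even,
of rank~$22$ and determinant~$-1$. The sublattice $\NS(X)$ is primitive and
hyperbolic, of rank at most~$20$. If $r\in\NS(X)$ is a root, then $r$ or $-r$
is effective. The surface $X$ is not covered by rational curves; in particular,
it has finitely many lines.

\subsection{Elliptic pencils}\label{s.elliptic}
The following facts are also standard, see \cite{H,SS}. A smooth curve of
genus~$1$ on~$X$ is a fiber of an elliptic pencil $X\to\PP^1$, and its
class~$p$ is nef and primitive. The Euler numbers of the fibers are
non-negative and add up to~$24$. By Kodaira's classification,
\begin{itemize}
\item a fiber with $m\ge2$ components has Euler number at least~$m$;
\item a fiber with a multiple component has Euler number at least~$6$;
\item if $m\ge3$, two distinct components have product $0$ or~$1$, and three
pairwise intersecting components make up the whole fiber.
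\end{itemize}
A class is \emph{vertical}, i.e., an integral combination of fiber components,
if and only if it is trivial on the generic fiber. The intersection form is
negative semidefinite on the vertical classes, with kernel $\Z p$.

A class $\theta\in\NS(X)$ with $\theta\cdot p=0$ is a point of the Jacobian of
the generic fiber. The translation by this point is an automorphism of~$X$. If
$\theta$ is orthogonal to all components of some fiber, the translation
preserves each of these components.

\subsection{The trace inequality}
Let $(g_{xy})$ be the Gram matrix of finitely many vectors $e_x$ in a Euclidean
space of dimension at most~$d$, and let $w_x\in\R$. Then
\begin{equation}\label{eq.trace}
\Bigl(\sum_xw_xg_{xx}\Bigr)^2\le d\sum_{x,y}w_xw_yg_{xy}^2 .
\end{equation}
This is the Cauchy--Schwarz inequality for the eigenvalues of
$\sum w_x\,e_x\otimes e_x$.

\section{Simple bounds for non-special sextics}\label{S.bounds}

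In this section the quadric $V_2$ is smooth. It contains no planes, and hence
no three coplanar lines. In particular, \emph{$\Fn X$ has no triangles}: three
lines that meet pairwise at smooth points of~$X_6$ are coplanar, whether or not
these points coincide.

\subsection{Stars of vertices}
Let $P\in X_6$. The lines of $V_2$ through $P$ are parametrized by a smooth
conic. They lie in one hyperplane, so \emph{at most six of them lie in~$X_6$}.
If $P$ is singular, then $F|_{V_2}$ vanishes at $P$ to order at least~$2$. Its
quadratic term restricts to a binary quartic $\beta_P$ on the conic. This
quartic, which may be zero, vanishes at all lines of $X_6$ through~$P$.

\begin{lemma}\label{lem.star}
Let $l$ be a line passing through exactly $r$ singular points of~$X_6$. Then at
least one of the following holds:
\begin{enumerate}
\item\label{i.first} $\val l\le9-3r$;
\item\label{i.second} $r=1$, $\val l\le8$, and, at the singular point $P\in l$,
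the quartic $\beta_P$ is non-zero and has $l$ as a double root.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $(x_0:x_1:y_0:y_1:z)$ so that
\[
V_2=\{x_1y_0-x_0y_1=z^2\},\qquad l=\{y_0=y_1=z=0\}.
\]
Up to terms of degree at least~$2$ in $y_0,y_1,z$, we have
$F=y_0q_0+y_1q_1+zq$, where $q_0,q_1,q$ are quadratic forms in $x_0,x_1$. We
regard them as polynomials in $\xi=x_1/x_0$. Acting by $SL_2$ on $x$ and~$y$
simultaneously, we may assume that the point $\xi=\infty$ of~$l$ is smooth and
lies on no other line, and that either $q=0$ or $\deg q=2$.

The lines of $V_2$ through $P_\xi:=(1:\xi:0:0:0)$, other than~$l$, are
\[
l_{\xi,\eta}\colon\ t\mapsto(t:\xi t+\eta^2:1:\xi:\eta),\qquad\eta\in\C.
\]
Substitution gives $F=At^2+Bt+C$, with $A,B,C\in\C[\xi,\eta]$ of the form
\[
A=f+q\eta,\qquad B=q'\eta^3+b_2\eta^2+b_1\eta+b_0,\qquad\deg_\eta C\le5.
\]
Here $f:=q_0+\xi q_1$, $q':=dq/d\xi$, and $b_i\in\C[\xi]$. Comparing the
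differentials of the two equations of~$X_6$, we see that $P_\xi$ is singular if
and only if $f(\xi)=q(\xi)=0$. In that case $\beta_{P_\xi}$ is
$B(\xi,\cdot)$, read as a quartic, and $l$ corresponds to $\eta=\infty$.

If $l_{\xi,\eta}\subset X_6$ and $P_\xi$ is smooth, then $q(\xi)\ne0$ and
$\eta=-f(\xi)/q(\xi)$. Thus, if $q=0$, then $\val l=0$; since also $r\le3$, we
have~(\ref{i.first}).

Let $q\ne0$ and $d:=\deg\gcd(f,q)\ge r$. Substitute $\eta=-f/q$ into $B$
and~$C$ to obtain rational functions $\bar B(\xi)$ and $\bar C(\xi)$. The
neighbours of~$l$ give distinct common zeros of $\bar B$ and~$\bar C$. The two
functions do not both vanish identically, as $X$ has finitely many lines.

As $\xi\to\infty$, we have $\eta=O(\xi)$. At $t_0:=-\eta^2/\xi$ the second
coordinate of $l_{\xi,\eta}$ vanishes, so all five coordinates are $O(\xi)$.
Evaluating $dF/dt$ and $F$ there, we get
\begin{equation}\label{eq.growth}
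\bar B=O(\xi^3),\qquad\bar Bt_0+\bar C=O(\xi^3).
\end{equation}
Counted with multiplicity, $\eta$ has $2-d$ finite poles. Hence, if
$\bar B\ne0$, it has at most $3+3(2-d)=9-3d$ finite zeros, and
(\ref{i.first}) holds.

Let $\bar B=0$, so that $0\ne\bar C=O(\xi^3)$. If $d=2$, then $\bar C$ is a
polynomial, so $\val l\le3$ and (\ref{i.first}) holds again. Otherwise $\eta$
has a pole $\xi_0$, of some order $e\ge1$. Since $\bar B=0$, the pole of
$q'\eta^3$ at $\xi_0$ has order at most~$2e$. So $q$ vanishes there to order at
least $e+1$. It follows that $e=1$, that $q$ is proportional to
$(\xi-\xi_0)^2$, and that $P_{\xi_0}$ is the only singular point on~$l$. Now
$q'\eta^3$ has a pole of order exactly~$2$, which only $b_2\eta^2$ can cancel.
Thus $b_2(\xi_0)\ne0$ and $B(\xi_0,\cdot)$ has degree exactly~$2$. Finally,
$\bar C$ has at most $3+5$ finite zeros. This is~(\ref{i.second}).
\end{proof}

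\subsection{Biquadrangles}

\begin{proposition}\label{prop.biquad}
If $X$ is non-special and $\Fn X$ has a biquadrangle, then $|\Fn X|\le42$.
\end{proposition}

\begin{proof}
Let $l_1,l_2$ both be adjacent to $m_1,m_2,m_3$. The lines $l_1,l_2$ are skew
in~$\PP^4$: a common point would be singular, hence distinct from
$l_i\cap m_1$, and $l_1,l_2,m_1$ would be coplanar. So they span a
hyperplane~$H$, which contains all~$m_j$. The quadric $H\cap V_2$ is
irreducible and has skew lines, so it is smooth. The curve $H\cap X_6$ has
bidegree $(3,3)$ on it. Hence
\[
H\cap X_6=l_1+l_2+l_3+m_1+m_2+m_3
\]
for a line $l_3$ of the same ruling as $l_1,l_2$. Each line of $X_6$ outside
$H$ meets this curve. The surface $X_6$ is smooth at the smooth points of the
curve, and also at the points $l_i\cap m_j$ with $i=1,2$.

Assume first that the six lines are distinct. Then every singular point of
$X_6$ in~$H$ is one of the crossings. Consider one of the six lines, passing
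through $r$ singular points. It has $3-r$ neighbours in~$H$. Call it
\emph{ordinary} if it satisfies Lemma~\ref{lem.star}(\ref{i.first}). It has at
most $6-2r$ neighbours outside~$H$ if it is ordinary, and at most $6$
otherwise.

Let $P$ be a singular crossing, and let $j_P$ be the number of ordinary lines
among the two that cross at~$P$. Then at most $2j_P$ further lines pass
through~$P$. For $j_P=2$ this is the bound of six lines through a point. For
$j_P\le1$ it follows by counting the roots of $\beta_P\ne0$. Therefore
\[
|\Fn X|\le6+\Bigl(36-\sum_P2j_P\Bigr)+\sum_P2j_P=42.
\]

Now assume that, say, $l_3=l_1$. Then $l_2$ and the lines $m_j$ avoid the
singular points. Together they meet at most $6+3\cdot7=27$ lines outside~$H$.
Let $l_1$ pass through $r$ singular points. In case~(\ref{i.first}) of
Lemma~\ref{lem.star} we have $r\le2$, because $\val l_1\ge3$, and $l_1$ meets
at most $(6-3r)+5r\le10$ lines outside~$H$. In case~(\ref{i.second}) it meets
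at most $5+2$ of them. Hence $|\Fn X|\le5+27+10=42$.
\end{proof}

\section{Biquadrangle free graphs}\label{S.free}

This case needs only the rank and signature of $\NS(X)$.

\begin{proposition}\label{prop.free}
If $\Fn X$ has neither triangles nor biquadrangles, then $|\Fn X|\le42$.
\end{proposition}

\begin{proof}
Let $n:=|\Fn X|$, and let $k$ be the maximal valency.

Assume that $k\le7$. Project the lines to $h^\perp\subset\NS(X)\otimes\R$ and
multiply the form by~$-6$. We obtain $n$ vectors in a Euclidean space of
dimension at most~$19$, with products $1-6\,x\cdot y\in\{13,1,-5\}$. With all
weights equal to~$1$, inequality~\eqref{eq.trace} gives
\[
(13n)^2\le19n\bigl(169+(n-1)+24k\bigr).
\]
Thus $150n\le19\cdot336=6384$, and $n\le42$.

Assume that $k\ge8$, and let $l$ be a line with neighbours $l_1,\dots,l_k$. The
classes $h-l,l_1,\dots,l_k$ are pairwise orthogonal, and $(h-l)^2=2$. Their
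orthogonal complement is negative definite, of dimension at most $19-k$. In
particular, $k\le19$.

For each of the remaining $N:=n-k-1$ lines~$x$, put
\[
S_x:=\{i\mid x\cdot l_i=1\},\qquad\mu_x:=|S_x|.
\]
Project these lines to the complement and multiply the form by~$-2$. The Gram
matrix becomes
\[
g_{xy}=1-|S_x\cap S_y|-2\,x\cdot y,\qquad\text{so that}\quad g_{xx}=5-\mu_x.
\]
There are no biquadrangles, so $\mu_x\le2$, and $|S_x\cap S_y|\le1$ for
$x\ne y$. There are no triangles, so $S_x\cap S_y=\varnothing$ if $x\cdot y=1$.
It follows that
\[
g_{xy}^2=1-|S_x\cap S_y|+c_x\delta_{xy},\qquad
c_x:=24,\ 16,\ 10\quad\text{for}\quad\mu_x=0,\ 1,\ 2.
\]
Take the weights $w_x:=(5-\mu_x)/c_x$, and put
\[
W:=\sum w_x,\qquad U:=\sum w_x\mu_x,\qquad
M:=5W-U=\sum w_xg_{xx}=\sum c_xw_x^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{x,y}w_xw_yg_{xy}^2
=W^2-\sum_{i=1}^k\Bigl(\sum_{x:\,i\in S_x}w_x\Bigr)^2+M
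\le W^2-\frac{U^2}k+M.
\]
Moreover,
\[
(25-k)\Bigl(W^2-\frac{U^2}k\Bigr)=M^2-\frac{(kW-5U)^2}k\le M^2.
\]
So \eqref{eq.trace} yields $M^2\le(19-k)\bigl(M^2/(25-k)+M\bigr)$, that is,
\[
M\le\tfrac16(19-k)(25-k).
\]
A line $x$ contributes $\frac{25}{24}$, $1$, or $\frac9{10}$ to~$M$, according
as $\mu_x=0$, $1$, or~$2$.

If $k=8$, at most $\binom82=28$ lines have $\mu_x=2$. Hence
$N\le\frac{187}6+\frac{28}{10}<34$, and $n=N+9\le42$.

If $9\le k\le19$, then $n\le1+k+\frac5{27}(19-k)(25-k)$. This expression is
convex in~$k$ and less than~$40$ at both ends of the interval.
\end{proof}

\section{Special sextics}\label{S.special}

In this section the quadric $V_2$ is singular. It carries one pencil of planes
if its rank is~$3$, and two if its rank is~$4$. Every line of $V_2$ lies in one
of these planes.

\subsection{Cubic pencils}
Fix a pencil of planes. Since $X$ is not covered by rational curves, a general
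plane meets $X_6$ in a smooth cubic. This gives an elliptic pencil on~$X$ whose
fiber class $p$ has degree~$3$. Let $\Pi$ be the set of lines in its fibers;
these are the lines of $X_6$ lying in the planes of the pencil.

Call a fiber \emph{triangular} if it contains three distinct lines, and let $a$
be the number of such fibers. Their Euler numbers are at least~$3$. A fiber
with exactly two lines has a double component, and a fiber with one line is
reducible. So in a non-triangular fiber the number of lines is at most half the
Euler number. Hence $a\le8$ and
\begin{equation}\label{eq.euler}
|\Pi|\le3a+\tfrac12(24-3a)=12+\tfrac32a.
\end{equation}

\subsection{Reduction modulo 3}\label{s.mod3}
Number the fibers that contain lines, the triangular ones first, and choose a
line $x_i$ in the $i$-th fiber. For $i\le a$, take a shortest chain of
components of this fiber leading from $x_i$ to another line. Let $x_i'$ be the
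sum of its members other than~$x_i$. Then $x_i'$ is a root of degree~$1$ and
$x_i\cdot x_i'=1$. The class $p-x_i-x_i'$ is a root of degree~$1$ as well. Put
$\delta_i:=x_i-x_i'$, so that
\[
\delta_i^2=-6,\qquad\delta_i\cdot x_i=-3,\qquad\delta_i\cdot h=0.
\]
Thus $p,\delta_1,\dots,\delta_a$ span a totally isotropic subspace of the
non-degenerate quadratic space $\bL/3\bL$. This subspace is orthogonal to $h$
and to all~$x_i$.

\begin{lemma}\label{lem.code}
Assume that $\sum\varepsilon_i\delta_i\in\Z p+3\bL$, where
$\varepsilon_i\in\{0,\pm1\}$ are not all zero. Then exactly six of the
$\varepsilon_i$ are non-zero.
\end{lemma}

\begin{proof}
Let $m\le8$ be the number of non-zero coefficients. For some $k\in\Z$, the
class $\theta:=\frac13(\sum\varepsilon_i\delta_i+kp)$ lies in $\NS(X)$. Since
$\theta^2=-\frac23m$, we have $m=3$ or~$6$.

If $m=3$, then $\theta$ is a root, and one of $\pm\theta$ is effective. As
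$\theta\cdot p=0$, this divisor is a sum of divisors supported in distinct
fibers. All but one of them have square~$0$, and so are multiples of~$p$. But
$\theta\cdot x_i=-\varepsilon_i\ne0$ for three values of~$i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.mod3}
The following statements hold.
\begin{enumerate}
\item\label{i.bound} One has $a\le6$, and hence $|\Pi|\le21$.
\item\label{i.six} If $a=6$ and $|\Pi|\ge19$, then $\NS(X)$ contains a class
$\theta=\frac13(\pm\delta_1\pm\dots\pm\delta_6+kp)$, $k\in\Z$.
\item\label{i.five} If $a=5$ and $|\Pi|=19$, then exactly nine fibers contain
lines, and $\NS(X)$ contains a class
$y=\frac13(h+2p-\tilde x_1-\dots-\tilde x_9)$, where $\tilde x_i$ is a root of
degree~$1$ supported in the $i$-th fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that at least seven fibers contain lines. The Gram determinant of
$h,x_1,\dots,x_7$ is $-1216\equiv-1\pmod3$. So their orthogonal complement in
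$\bL/3\bL$ has dimension~$14$ and determinant~$+1$. A sum of seven hyperbolic
planes has determinant~$-1$, which is not a square in~$\F_3$. Hence the
complement has no totally isotropic subspace of dimension~$7$. Therefore
\emph{$p,\delta_1,\dots,\delta_a$ span a space of dimension at most~$6$}.

Recall that $p\notin3\bL$. For $a=6$ we obtain a relation as in
Lemma~\ref{lem.code}, which proves~(\ref{i.six}). For $a\ge7$, the relations
among $\delta_1,\dots,\delta_7$ modulo~$p$ would contain a plane in $\F_3^7$.
By Lemma~\ref{lem.code}, its eight non-zero vectors would have $48$ non-zero
entries in total. But each of the seven coordinates is non-zero on at most six
of these vectors. This proves~(\ref{i.bound}).

In~(\ref{i.five}), four lines lie in non-triangular fibers of total Euler
number at most~$9$. A fiber with two lines would use at least~$6$ of this
total, so the four lines lie in four distinct fibers. Put
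$h':=h-x_1-\dots-x_9$. Then $h'^2=-30$ and
$h'\cdot x_i=h'\cdot\delta_i=h'\cdot p=3$. So the seven vectors
$h',p,\delta_1,\dots,\delta_5$ span a totally isotropic subspace of the
orthogonal complement of $x_1,\dots,x_9$ in $\bL/3\bL$. This complement is
non-degenerate of dimension~$13$, so the seven vectors are dependent.

By Lemma~\ref{lem.code}, the relation involves~$h'$:
we have $h'+\sum\varepsilon_i\delta_i\in\Z p+3\bL$. Modulo $\Z p+3\bL$, the
class $x_i-\varepsilon_i\delta_i$ is one of the roots $x_i$, $x_i'$,
$p-x_i-x_i'$. Hence $y:=\frac13(h+kp-\sum\tilde x_i)$ is integral for suitable
roots $\tilde x_i$ and some $k\in\{0,1,2\}$. Finally, $9y^2=6k-30$ forces
$k=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
If $X$ is non-special, then $\Fn X$ has no triangles, and
Propositions~\ref{prop.biquad} and~\ref{prop.free} give the bound. If $X$ is
special, its lines lie in at most two sets~$\Pi$. Each has at most $21$
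elements, by Lemma~\ref{lem.mod3}(\ref{i.bound}).

For sharpness, consider $X_\lambda$ (cf.~\cite{DR2}). Recall that a cubic
\begin{equation}\label{eq.hesse}
w^3+\alpha uvw+\beta u^3+\gamma v^3=0
\end{equation}
with $\beta\gamma\ne0$ is smooth unless $\Delta:=\alpha^3+27\beta\gamma$
vanishes. In that case it is a triangle whose vertices satisfy $uvw\ne0$.

For $X_\lambda$ we have $\alpha=-3\lambda st$ and $\beta=\gamma=s^3+t^3$. The
sextic form $\Delta$ has six distinct roots exactly when $\lambda^3\ne0,4$.
They give six triangles. The three roots of $\beta$ give the cubics
$w(w^2+\alpha uv)=0$, with one line each. So the planes $(s:t)=\mathrm{const}$
contain $21$ lines. By symmetry, so do the planes $(u:v)=\mathrm{const}$. The
vertex of $V_2$ is not on $X_\lambda$, so no line is counted twice.

It remains to check smoothness at the singular points of the cubics. There the
derivative of the equation along the base $(s:t)$ does not vanish. Over a root
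of~$\beta$, these points are $w=uv=0$, and the derivative is
$\beta'(u^3+v^3)\ne0$. Near a root of~$\Delta$, rescale $u,v$ to get
$w^3+\kappa uvw+u^3+v^3=0$. Since $\kappa^3+27=\Delta/\beta^2$ has a simple
zero, the derivative is $\kappa'uvw\ne0$. Thus $X_\lambda$ is a smooth complete
intersection of a quadric and a cubic, and hence a $K3$-sextic.
\qed

\section{Special sextics with more than 36 lines}\label{S.large}

Let $X$ be special and $|\Fn X|\ge37$. By
Lemma~\ref{lem.mod3}(\ref{i.bound}), the quadric has rank~$4$. Let $\Pi_1$ and
$\Pi_2$ be the sets of lines in the planes $(s:t)=\mathrm{const}$ and
$(u:v)=\mathrm{const}$, and let $a_1,a_2$ be the numbers of triangular fibers.

The vertex $O$ of $V_2$ is not on~$X_6$. Indeed, otherwise each triangular
fiber would contain a line through~$O$, and such a line belongs to
$\Pi_1\cap\Pi_2$. With $a:=\max(a_1,a_2)\le6$, inequality~\eqref{eq.euler}
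would give $|\Fn X|\le24+3a-a\le36$.

Thus we may assume that $F$ is monic in~$w$. The sets $\Pi_1,\Pi_2$ are
disjoint, and the lines of each are sections of the other pencil. All
exceptional curves are vertical for both pencils.

One of the two sets has at least $19$ elements. By~\eqref{eq.euler}, up to
interchanging the pencils, there are two cases:
\begin{itemize}
\item $a_1=6$, $19\le|\Pi_1|\le21$, and $|\Pi_2|\ge16$;
\item $|\Pi_1|=19$, $|\Pi_2|\in\{18,19\}$, and $a_i=5$ whenever $|\Pi_i|=19$.
\end{itemize}

\subsection{Pencils with six triangles}

\begin{lemma}\label{lem.hesse}
In the first case, $X_6$ has an equation~\eqref{eq.hesse}, where
$\alpha,\beta,\gamma$ are non-zero forms in $s,t$ of degrees $2,3,3$. The form
$\Delta$ has six distinct roots. The forms $\beta,\gamma$ have a common root,
and $\alpha$ vanishes at none of their common roots.
\end{lemma}

\begin{proof}
Take $\theta$ as in Lemma~\ref{lem.mod3}(\ref{i.six}). Since $\theta$ is
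integral, $\delta_i\cdot e\equiv0\pmod3$ for each component $e$ of the $i$-th
fiber, $i\le6$. If the chain $x_i'$ had several members, the first would have
product~$2$ with~$\delta_i$. So $x_i'$ is a line. Some third component meets
$x_i+x_i'$, and by the congruence it meets both lines. Hence each triangular
fiber consists of its three lines only.

The products of $\theta$ with these three lines are $1,-1,0$, whereas those of
a vertical class are congruent to each other modulo~$3$. So $\theta$ is not
vertical, but $3\theta$ is. The translation $\sigma$ by $\theta$ therefore has
order~$3$.

The class $\theta$ is orthogonal to the components of all non-triangular
fibers. Hence $\sigma$ preserves the degree of every fiber component, and
$\sigma^*h-h$ is orthogonal to all these components. On the generic fiber this
class equals $\pm3\theta=0$. So it is a multiple of~$p$, and it vanishes
because $(\sigma^*h)^2=h^2$. Thus $\sigma$ is a projective transformation.

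It fixes $O$ and preserves every plane of the first pencil, so we can choose
$u,v,w$ to be eigenvectors. A translation of a smooth cubic has no fixed
points, so the three eigenvalues are distinct. We may assume that
$\sigma(u,v,w)=(\omega u,\omega^2v,w)$, where $\omega$ is a primitive cube root
of unity. Since $F$ contains $w^3$, it is invariant. This
gives~\eqref{eq.hesse}, with $\beta,\gamma,\Delta\ne0$ because the general
fiber is smooth.

Where exactly one of $\beta,\gamma$ vanishes, the cubic~\eqref{eq.hesse} is
irreducible if $\alpha\ne0$ and consists of three lines if $\alpha=0$. Where
both vanish, it contains exactly one line. So the six triangular fibers account
for all roots of~$\Delta$, and no root of $\Delta$ is common to $\beta$
and~$\gamma$. The nineteenth line lies over a common root of $\beta$
and~$\gamma$.
\end{proof}

\begin{proposition}\label{prop.42}
In the first case, $X_6$ is projectively equivalent to some $X_\lambda$.
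\end{proposition}

\begin{proof}
A line in $\Pi_2$ is given by $(u,v)=(u_0,v_0)$ and $w=m(s,t)$, where $m$ is a
linear form. The plane $v=0$ contains three lines if $\beta$ is a cube, and
none otherwise. The same holds for $u=0$ and~$\gamma$. In the other planes,
normalize $u_0v_0=1$ and put $c:=u_0^3$. The line lies in $X_6$ if and only if
\begin{equation}\label{eq.m}
m^3+\alpha m+c\beta+c^{-1}\gamma=0.
\end{equation}
We count solutions $(m,c)$ up to the common sign. Each of them gives three
lines.

\emph{Assume that $\beta,\gamma$ are not proportional.} Put their common root
at $s=0$ and set $t=1$, scaling so that $\alpha=-1+\alpha_1s+\alpha_2s^2$. Let
$\Lambda$ be the plane spanned by $\beta/s$ and $\gamma/s$ in the space of
polynomials of degree at most~$2$. In~\eqref{eq.m}, the form $m$ determines~$c$,
and $(m^3+\alpha m)/s\in\Lambda\smallsetminus0$. Also $m(0)\in\{0,\pm1\}$. There
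are three sources of triples of lines.
\begin{itemize}
\item If $m=1+ks$, then
\[
(2k+\alpha_1)+(3k^2+\alpha_1k+\alpha_2)s+(k^3+\alpha_2k)s^2\in\Lambda.
\]
This allows at most three values of~$k$, and at most two if $s^2\in\Lambda$.
\item If $m=ks$ with $k\ne0$, then $k\alpha+k^3s^2\in\Lambda$. This allows at
most one value of~$k^2$, unless $\Lambda=\langle\alpha,s^2\rangle$. In the
latter case $c$ and $c^{-1}$ are fixed linear combinations of $k$ and~$k^3$,
and $cc^{-1}=1$ allows at most three values of~$k^2$. It allows at most two if
$\beta$ or $\gamma$ is a cube, since one of the two combinations is then a
multiple of~$k$.
\item At most one of $\beta,\gamma$ is a cube, and if one is, then
$s^2\in\Lambda$.
\end{itemize}
If $s^2\notin\Lambda$, we get at most $3+1$ triples. If $s^2\in\Lambda$, we get
at most $2+3$ or $2+2+1$. So $|\Pi_2|\le15$, a contradiction.

\emph{Hence, after rescaling $u$, we have $\beta=\gamma$.} Now \eqref{eq.m}
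reads
\[
m(m^2+\alpha)=-(c+c^{-1})\beta.
\]
The form $m=0$ gives three lines. Call a form $m\ne0$ \emph{good} if
$m(m^2+\alpha)\in\C\beta$. Each pair $\pm m$ of good forms gives at most six
lines. Recall that $\alpha$ and $\beta$ are coprime. If $\beta$ is a cube, a
good form must therefore satisfy $m^2=-\alpha$, and $|\Pi_2|\le3+6+6=15$. So
$\beta$ is not a cube, and there are at least three pairs of good forms.

Suppose that $\alpha$ is a square, say $\alpha=-t^2$. A good form other than
$\pm t$ is $k(s-rt)$ with $k\ne0$, and the roots of $\beta$ are $r$ and
$r\pm1/k$. These roots determine $r$ and $\pm k$, so there are at most two
pairs.

Hence we may assume that $\alpha=-3\lambda st$ with $\lambda\ne0$. The roots
$r_1,r_2,r_3$ of $\beta$ are then finite and non-zero. A good form divides
$\beta$, say $m=k(s-r_1t)$, and $m^2+\alpha=k^2(s-r_2t)(s-r_3t)$. That is,
\[
r_1^2=r_2r_3,\qquad k^2(2r_1-r_2-r_3)=-3\lambda.
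\]
So each root gives at most one pair. It follows that the three roots are
distinct and that $r_j^3=r_1r_2r_3$ for all~$j$. Rescaling $s$ and~$t$, we get
$\beta=s^3+t^3$, which is~\eqref{eq.42}. Finally, $\lambda^3\ne0,4$ because the
roots of $\Delta$ are distinct.
\end{proof}

\subsection{Pencils with five triangles}

\begin{lemma}\label{lem.flex}
Let $a_1=5$ and $|\Pi_1|=19$. Then $X$ has at most one exceptional curve.
Choose $w$ so that $F$ has no terms in~$w^2$. Then, after a linear change of
$u,v$,
\begin{equation}\label{eq.flex}
F=u^2(bw+cv)+G(s,t,v,w),
\end{equation}
where $b,c$ are coprime forms in $s,t$ of degrees $2$ and~$3$.
\end{lemma}

\begin{proof}
The Euler numbers leave no room for a triple line. So each of the four fibers
with one line also contains an irreducible conic. Thus the reducible fibers
have at least $15+8=23$ components of positive degree, and at most $24$
components in all. This proves the first statement.

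Take $y$ as in Lemma~\ref{lem.mod3}(\ref{i.five}). Then $y^2=-2$ and
$y\cdot h=y\cdot p=1$. For an exceptional curve~$e$, the number $3\,y\cdot e$
is either $0$ or, up to sign, the product of two vertical roots. So it is at
most~$2$ in absolute value, and $y\cdot e=0$. The class $y$ is effective, so it
is the sum of a line and a combination $E$ of exceptional curves. From
$(y-E)^2=-2$ we get $E^2=0$, and so $E=0$. Thus $y$ is a line in $\Pi_2$ that
avoids the singular points. Since $h-3y$ is vertical, \emph{$y$ is a flex of
the generic cubic of the first pencil}.

Disregard the normalization of $w$ for the moment, and choose coordinates with
$y=\{v=w=0\}$. Then
\[
F=u^2(bw+cv)+u(d_1w^2+d_2vw+d_3v^2)+G(s,t,v,w),
\]
where $d_j$ is a form of degree~$j$ in $s,t$. The forms $b,c$ are coprime, since
$X_6$ is smooth along~$y$. The flex condition says that $bw+cv$ divides
$d_1w^2+d_2vw+d_3v^2$. By Gauss's lemma the quotient is a polynomial, and by
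its degree it is a constant multiple of~$v$. So adding a multiple of $v$ to $u$
removes the middle term. Finally, adding $v$ times a linear form in $s,t$
to~$w$ removes the term in $w^2$ from~$G$ and preserves the shape
of~\eqref{eq.flex}. A coordinate $w$ with no $w^2$ term is unique up to scale.
\end{proof}

\begin{lemma}\label{lem.form}
In the second case, $X_6$ has an equation of the form~\eqref{eq.38} for some
polynomial $\varphi$ of degree~$3$.
\end{lemma}

\begin{proof}
By~\eqref{eq.flex}, the involution $u\mapsto-u$ preserves~$X_6$. It pairs off
all planes of the second pencil except $u=0$ and $v=0$.

Every singular point of the cubic $G=0$ in the plane $u=0$ is singular
on~$X_6$. If this cubic contained a line, it would have at least two singular
points, or one with degenerate quadratic part. Either would give at least two
exceptional curves. So the plane $u=0$ has no lines.

The cubic $w(w^2+b)=0$ in the plane $v=0$ has three lines if $b$ is a square,
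and one otherwise. So $|\Pi_2|$ is odd, whence $|\Pi_2|=19$ and $a_2=5$. Since
$a_2$ is odd, $b$ is a square.

Lemma~\ref{lem.flex} and this argument now apply to the second pencil as well,
with the same~$w$. After a linear change of $s,t$, the polynomial $F$ is even in
both $s$ and~$u$. Thus $F=w^3+Aw+tvB$, where
\[
A=A_{00}s^2u^2+A_{01}s^2v^2+A_{10}t^2u^2+A_{11}t^2v^2
\]
and $B$ has the same shape. We have
\[
b=A_{00}s^2+A_{10}t^2,\qquad c=t(B_{00}s^2+B_{10}t^2).
\]
As $b$ is a square coprime to~$c$, we get $A_{00}\ne0$, $A_{10}=0$, and
$B_{10}\ne0$. By symmetry, $A_{01}=0$ and $B_{01}\ne0$. Rescale $s,u$ to make
$B_{01}=B_{10}=1$, and take $A_{00}w+B_{00}tv$ as the new~$w$.
\end{proof}

\begin{proposition}\label{prop.38}
In the second case, $X_6$ is projectively equivalent to some $Y_\nu$.
Conversely, each $Y_\nu$ is smooth and has exactly $38$ lines.
\end{proposition}

\begin{proof}
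Consider~\eqref{eq.38} with any $\varphi$ of degree~$3$, and write
$\psi(w):=1+w\varphi(w)=\prod_j(1+w/\rho_j)$. In the chart $t=v=1$, the equation
multiplied by~$w$ becomes
\begin{equation}\label{eq.product}
(1+ws^2)(1+wu^2)=\psi(w).
\end{equation}

The plane $t=0$ contains three lines. In a plane $s=\mathrm{const}$, the cubic
is
\[
(1+s^2w)u^2=\varphi(w)-s^2.
\]
If the two polynomials in $w$ are coprime, this cubic is irreducible. Indeed,
their ratio has a simple pole (for $s\ne0$) or odd degree (for $s=0$), so it is
not a square. By~\eqref{eq.product}, they have a common root exactly when
$s^2=1/\rho_j$ for some~$j$.

For $j=4$, say, the cubic consists of the line $w=-\rho_4$ and the conic
\[
e_3u^2=w^2+e_1w+e_2,
\]
where $e_i$ are the elementary symmetric functions of $\rho_1,\rho_2,\rho_3$.
The conic splits if and only if $e_1^2=4e_2$, that is,
\begin{equation}\label{eq.split}
\rho_3=(\sqrt{\rho_1}\pm\sqrt{\rho_2})^2.
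\end{equation}

For our surface $X$, nine planes of the first pencil contain lines, so the
$\rho_j$ are distinct. Five of these planes are triangular, so the conic splits
for exactly two indices, say $j=3,4$. Then $\rho_3$ and $\rho_4$ are the two
values in~\eqref{eq.split}. A rescaling
$(s,u,w)\mapsto(\kappa s,\kappa u,\kappa^{-2}w)$ makes $\rho_1=1$ and
gives~\eqref{eq.rho}. The four numbers in~\eqref{eq.rho} are distinct and
non-zero exactly when $\nu^2\ne0,\frac14,1,4$.

Conversely, for such $\nu$ neither $\rho_1$ nor $\rho_2$ equals
$(\sqrt{\rho_3}\pm\sqrt{\rho_4})^2\in\{4,4\nu^2\}$. So
$|\Pi_1|=3+4\cdot3+4=19$, and $|\Pi_2|=19$ by symmetry.

A singular point in the chart $t=v=1$ satisfies $s(1+wu^2)=u(1+ws^2)=0$. Then
either $s=u=0$ and $\varphi$ has a multiple root, or $1+ws^2=1+wu^2=0$ and
$\psi$ has a multiple root. The roots of $\psi$ are simple. So are those
of~$\varphi$: it is proportional to
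\[
(w+S)^3-3\nu^2(w+S)+\nu^2S,\qquad S:=\nu^2+1,
\]
whose discriminant is $-27\nu^4(\nu^2-1)^2\ne0$. In the plane $v=0$, the cubic
is singular only at $s=w=0$, and there $\partial F/\partial v\ne0$. The plane
$t=0$ is symmetric. Hence $Y_\nu$ is smooth.
\end{proof}

\subsection{Proof of Theorem~\ref{th.special}}\label{proof.special}
The surfaces $X_\lambda$ were treated in \S\ref{proof.main}, and the surfaces
$Y_\nu$ in Proposition~\ref{prop.38}. A special sextic with more than $36$
lines falls into one of the two cases listed at the beginning of this section.
They are settled by Propositions~\ref{prop.42} and~\ref{prop.38}.
\qed

\end{document}
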